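# On the forces that cable webs can support: a proof by antisymmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Which systems of point forces can be balanced by a web whose wires are all under tension? Bouchitté, Mattei, Milton and Seppecher showed that they are exactly those doing nonnegative work on every expansive displacement of the loaded points, and that wires joining these points pairwise always suffice. Their proof rests on Kirszbraun's theorem and also covers continuous webs. A later argument removes the internal nodes one by one, and covers only finite webs. Here we give a short proof, valid in every dimension, that quotes no extension or duality theorem and uses no induction. An antisymmetric matrix is attached to each point of space, and a single identity shows that the resulting displacement field is expansive. One convolution extends the argument to continuous webs.

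## 1. Introduction

A wire can pull but cannot push, so a web of wires may be unable to carry a loading even when forces and torques balance. Milton [11] determined the loadings that can be carried when the forces act at the vertices of a convex polygon. The general case is Theorem 1.1 of Bouchitté, Mattei, Milton and Seppecher [3], and the purpose of this paper is to simplify its proof. We use the following terminology.

- *Finite web*: finitely many distinct *nodes* $\mathbf x_1,\dots,\mathbf x_M\in\mathbb R^d$, some pairs of which are joined by straight wires.
- *Terminal nodes*: the nodes $\mathbf X=(\mathbf x_1,\dots,\mathbf x_N)$ that receive the loading $\mathbf F=(\mathbf f_1,\dots,\mathbf f_N)$. The other nodes are *internal*, and we put $\mathbf f_a=\mathbf 0$ for $a>N$.
- *Supporting web*: a web whose wires can be given nonnegative tensions that put every node in equilibrium under $\mathbf F$.
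- *Expansive* (or *monotone*) *field*: a map $\mathbf u:\mathbb R^d\to\mathbb R^d$ with $(\mathbf u(\mathbf x)-\mathbf u(\mathbf y))\cdot(\mathbf x-\mathbf y)\ge0$ for all $\mathbf x,\mathbf y$. It need not be continuous.

**Theorem 1.1. Loadings supported under tension [3].** *Let*

$$
\mathcal A_{\mathbf X}=\{\mathbf U=(\mathbf u_1,\dots,\mathbf u_N)\in(\mathbb R^d)^N:\ (\mathbf u_i-\mathbf u_j)\cdot(\mathbf x_i-\mathbf x_j)\ge0\ \text{ for all } i<j\}.
$$

*Some finite web supports $\mathbf F$ at $\mathbf X$ if and only if*

$$
\mathbf F\cdot\mathbf U\ge0\qquad\text{for all }\mathbf U\in\mathcal A_{\mathbf X}.\tag{1}
$$

*When (1) holds, $\mathbf F$ is supported by the wires $[\mathbf x_i,\mathbf x_j]$, $1\le i<j\le N$.*

The difficulty is that (1) involves only the terminals, whereas a web may have any number of internal nodes. Two ways around this are known.

In [3], a displacement $\mathbf U\in\mathcal A_{\mathbf X}$ is converted into a contraction by a perturbation estimate, extended by Kirszbraun's theorem, and converted back into an almost expansive field. Smoothing and two passages to the limit then give (1). This proves more than is stated above, since (1) is shown to be necessary even for a continuum of wires.

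The second way, due to the same authors [4] and recalled in [1, Section 2], is an induction. The wires at an internal node are replaced by wires joining its neighbours pairwise, as in the star–delta transformation, until no internal node remains. As noted in [1], the continuum still requires the argument of [3]. In both approaches, Farkas' lemma supplies the sufficiency of (1).

Our proof starts from the antisymmetric $N\times N$ matrix

$$
A_{ij}(\mathbf x)=(\mathbf u_j-\mathbf u_i)\cdot\Big(\mathbf x-\frac{\mathbf x_i+\mathbf x_j}{2}\Big).\tag{2}
$$

At each point $\mathbf x$ we take any probability vector $p$ with $A(\mathbf x)p\ge0$, and displace $\mathbf x$ by $\sum_jp_j\mathbf u_j$. Choices made independently at different points turn out to be automatically compatible, so the points need not be treated in succession. Throughout, inequalities between vectors are componentwise, and $e_1,\dots,e_N$ is the standard basis of $\mathbb R^N$.

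**Example 1.2.** For the dilation $\mathbf u_i=\mathbf x_i$ we have $2A_{ij}(\mathbf x)=\|\mathbf x-\mathbf x_i\|^2-\|\mathbf x-\mathbf x_j\|^2$. The choice $p=e_k$ is therefore allowed exactly when $\mathbf x_k$ is a terminal nearest to $\mathbf x$. Space breaks into Voronoi cells, each of which translates with its terminal.

The existence of monotone extensions is classical: see Minty [12], Grünbaum [9], and Debrunner and Flor [7], who adjoin one point at a time. Constructive extensions appear in [2] and [6]. Closest in spirit to our construction is Krauss's representation of monotone operators by antisymmetric saddle functions [10]. Lemma 2 below is due to Gordan [8], and the existence of $p$ is the classical solvability of symmetric zero-sum games [13]. We include the standard proofs of both. The contribution of this paper is the choice (2) and the identity (5), which we have not found in the literature.

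Section 2 contains the proofs, and Section 3 their mechanical meaning.

## 2. On the existence of a supporting web

Let $c_{ab}=c_{ba}\ge0$ be the tension in the wire $[\mathbf x_a,\mathbf x_b]$ divided by its length, with $c_{ab}=0$ if there is no such wire. Equilibrium means that $\mathbf f_a=\sum_b c_{ab}(\mathbf x_a-\mathbf x_b)$ at every node. Multiplying by arbitrary vectors $\mathbf v_a$ and summing gives the equivalent equation of virtual work:

$$
\sum_{a\le N}\mathbf f_a\cdot\mathbf v_a=\sum_{a<b\le M}c_{ab}\,(\mathbf v_a-\mathbf v_b)\cdot(\mathbf x_a-\mathbf x_b)\qquad\text{for all }\mathbf v_1,\dots,\mathbf v_M\in\mathbb R^d.\tag{3}
$$

### 2.1. Proof of Theorem 1.1

*Proof.* Suppose that a finite web supports $\mathbf F$, and let $\mathbf U\in\mathcal A_{\mathbf X}$. Lemma 1 below gives an expansive field $\mathbf u$ with $\mathbf u(\mathbf x_i)=\mathbf u_i$ for $i\le N$. Taking $\mathbf v_a=\mathbf u(\mathbf x_a)$ in (3) yields $\mathbf F\cdot\mathbf U\ge0$.

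Conversely, assume (1). For $i<j\le N$, define $\mathbf G^{ij}\in(\mathbb R^d)^N$ by $\mathbf G^{ij}\cdot\mathbf U=(\mathbf u_i-\mathbf u_j)\cdot(\mathbf x_i-\mathbf x_j)$ for all $\mathbf U$. By (1), no $\mathbf U$ has a positive scalar product with $-\mathbf F$ and with every $\mathbf G^{ij}$. Lemma 2 below then gives

$$
\mu\,\mathbf F=\sum_{i<j}\lambda_{ij}\,\mathbf G^{ij},
$$

with $\mu,\lambda_{ij}\ge0$ not all zero. Since $\mathbf G^{ij}\cdot\mathbf X=\|\mathbf x_i-\mathbf x_j\|^2>0$, we cannot have $\mu=0$. Thus (3) holds with $M=N$ and $c_{ij}=\lambda_{ij}/\mu$, so the pairwise web supports $\mathbf F$. ∎

It remains to prove the two lemmas.

**Lemma 1. Extension by antisymmetry.** *Let $\mathbf U\in\mathcal A_{\mathbf X}$, let $A(\mathbf x)$ be given by (2), and put*

$$
P(\mathbf x)=\Big\{p\in\mathbb R^N:\ p\ge0,\ \ \sum_jp_j=1,\ \ A(\mathbf x)p\ge0\Big\}.
$$

*Then $P(\mathbf x)$ is never empty, and $e_k\in P(\mathbf x_k)$ for $k\le N$. For every choice of $p(\mathbf x)\in P(\mathbf x)$, the field*

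$$
\mathbf u(\mathbf x)=\sum_jp_j(\mathbf x)\,\mathbf u_j\tag{4}
$$

*is expansive. In particular, choosing $p(\mathbf x_k)=e_k$ gives an expansive extension of $\mathbf U$.*

*Proof.* Write $A=A(\mathbf x)$. No $z\in\mathbb R^N$ has a positive scalar product with all the vectors $Ae_j$ and $-e_j$, since otherwise $0=z\cdot Az=\sum_j z_j\,(z\cdot Ae_j)<0$. By Lemma 2, $Ap=s$ for some $p,s\ge0$, not both zero. Then $p\neq0$, and a positive multiple of $p$ lies in $P(\mathbf x)$.

Next, $e_k\in P(\mathbf x_k)$ because $A_{ik}(\mathbf x_k)=\frac12(\mathbf u_k-\mathbf u_i)\cdot(\mathbf x_k-\mathbf x_i)\ge0$.

Finally, let $p=p(\mathbf x)$ and $q=p(\mathbf y)$. Multiply the relation $(\mathbf u_j-\mathbf u_i)\cdot(\mathbf x-\mathbf y)=A_{ij}(\mathbf x)+A_{ji}(\mathbf y)$ by $q_ip_j$ and sum over $i,j$. This gives

$$
(\mathbf u(\mathbf x)-\mathbf u(\mathbf y))\cdot(\mathbf x-\mathbf y)=q\cdot A(\mathbf x)p+p\cdot A(\mathbf y)q\ \ge\ 0.\tag{5}
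$$

∎

**Lemma 2. Gordan's alternative.** *Let $g_1,\dots,g_m\in\mathbb R^n$. If no $z$ satisfies $z\cdot g_k>0$ for all $k$, then some convex combination of the $g_k$ vanishes.*

*Proof.* Let $z$ be a point of least norm in their convex hull, which is compact. The derivative of $\|z+t(g_k-z)\|^2$ at $t=0$ is nonnegative, so $z\cdot g_k\ge\|z\|^2$ for every $k$. Hence $z=0$. ∎

This completes the proof of Theorem 1.1.

### 2.2. Continuous webs

We now recover the stronger statement contained in the proof in [3]. A *generalized tensile stress supporting $\mathbf F$ at $\mathbf X$* is a measure $\mathfrak S$ on $\mathbb R^d$ of finite total mass, with values in the positive semidefinite symmetric matrices, such that $\nabla\cdot\mathfrak S+\sum_i\mathbf f_i\delta_{\mathbf x_i}=0$. This means that

$$
\sum_{i\le N}\mathbf f_i\cdot\mathbf v(\mathbf x_i)=\int\nabla\mathbf v:d\mathfrak S\qquad\text{for all }\mathbf v\in C_c^\infty(\mathbb R^d;\mathbb R^d).\tag{6}
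$$

Finite webs give examples concentrated on segments. The necessity proof in [3] treats compactly supported $\mathfrak S$. We do not need that restriction, because the field (4) is bounded.

**Theorem 2.1. Continuous webs support no further loadings.** *If a generalized tensile stress supports $\mathbf F$ at $\mathbf X$, then (1) holds, and so the pairwise web supports $\mathbf F$.*

*Proof.* Let $\mathbf U\in\mathcal A_{\mathbf X}$. Replacing $\mathbf U$ by $\mathbf U+\varepsilon\mathbf X$ and letting $\varepsilon\downarrow0$, we may assume that the inequalities defining $\mathcal A_{\mathbf X}$ are strict. Then $A_{ik}(\mathbf x_k)>0$ for $i\ne k$, while $A_{kk}\equiv0$. For small $r>0$ the balls $B(\mathbf x_k,r)$ are therefore disjoint, and we may take $p(\mathbf x)=e_k$ on the $k$th ball.

Elsewhere any Borel choice of $p(\mathbf x)$ will do. To obtain one, note that by Cramer's rule each vertex of the polytope $P(\mathbf x)$ is the value at $\mathbf x$ of a rational map from a fixed finite list. Take the first map in the list that is defined at $\mathbf x$ and has its value in $P(\mathbf x)$.

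Let $\mathbf w=\mathbf u*\rho$, where $\mathbf u$ is the field (4) and $\rho$ is a smooth probability density supported in $B(\mathbf 0,r)$. Then $\mathbf w$ is smooth and bounded, and $\mathbf w(\mathbf x_k)=\mathbf u_k$. It is expansive, being an average of translates of $\mathbf u$. Thus the symmetric part of $\nabla\mathbf w$ is positive semidefinite, and $\nabla\mathbf w:\mathfrak S\ge0$.

Take a nonnegative $\chi\in C_c^\infty(\mathbb R^d)$ equal to $1$ near the origin, and apply (6) to $\mathbf v(\mathbf x)=\chi(\mathbf x/R)\,\mathbf w(\mathbf x)$. For large $R$,

$$
\mathbf F\cdot\mathbf U=\int\chi(\mathbf x/R)\,\nabla\mathbf w:d\mathfrak S+O(1/R).
$$

The integral is nonnegative, and letting $R\to\infty$ gives (1). ∎

## 3. Mechanical interpretation of the extension

For terminals at the vertices of a convex polygon, the extreme expansive displacements are described in [3] as "clam-shell" movements of two rigid pieces. For arbitrary terminals, the field (4) also consists of finitely many rigid pieces. This is an infinitesimal counterpart of Brehm's piecewise congruent extension of a contraction [5].

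**Corollary 3.1. Rigid pieces.** *For any field of the form (4), space can be partitioned into at most $2^N-1$ sets, within each of which $(\mathbf u(\mathbf x)-\mathbf u(\mathbf y))\cdot(\mathbf x-\mathbf y)=0$.*

*Proof.* Group the points $\mathbf x$ according to the support of $p(\mathbf x)$. The vectors $p=p(\mathbf x)$ and $A(\mathbf x)p$ are nonnegative and orthogonal, so $A(\mathbf x)p$ vanishes on the support of $p$. If $p(\mathbf x)$ and $p(\mathbf y)$ have the same support, both terms on the right of (5) therefore vanish. ∎

When (1) fails, a single collapse mechanism thus defeats all finite webs. Space cracks into finitely many rigid pieces, no two points move closer together, and the loading does negative work. No choice of nonnegative tensions can then satisfy (3).

## 4. Conclusions

Both directions of Theorem 1.1 follow from the existence of a point of least norm in a polytope, together with the identity (5). This identity replaces Kirszbraun's theorem and the perturbation estimate of [3]. For finite webs, it also removes all measures, smoothing and limits.

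For finite webs alone, with Farkas' lemma taken as given, the node elimination of [4] is also only a few lines long, and we claim no saving in length over it. The simplification with respect to that argument is structural. There is no induction, the web is never rebuilt, and the same construction covers continuous webs, for which a separate and harder proof was previously needed.
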